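\documentclass[aps,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact laws of band narrowing and mode proliferation for harmonic waves guided by a dark-soliton crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A weak probe coupled by cross-phase modulation to a dark-soliton crystal obeys Lam\'e's equation, whose index $l$ is fixed by the ratio of cross-phase to self-phase modulation. Solutions for $l=1,2,3$ have suggested that the probe modes grow more numerous and more degenerate with $l$. This trend is examined for all real $l\geq0$ and all elliptic moduli $\kappa$. We prove that raising the index from $l_1$ to $l_2$ narrows every band at every modulus if and only if $|\sin\pi l_2|\geq|\sin\pi l_1|$. In particular each step $l\to l+1$ strictly reduces every mode splitting. Every band also narrows strictly with $\kappa$, even at fixed crystal period. The number of trapped bands differs from $(2l+1)\arcsin(\kappa)/\pi$ by less than one.
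\end{abstract}

\maketitle

\section{Introduction}

An intense pulse in a Kerr medium carries with it a change of refractive index, which a weaker field experiences as a waveguide. Steiglitz and Rand \cite{SR} proposed trapping photons in the guide of a bright soliton. The idea was extended to a dark soliton by Steiglitz \cite{St}, and to a train of bright solitons by Dikand\'e \cite{Di}. Chenui Aban and Dikand\'e \cite{AD} treated a crystal of dark solitons. They listed the $2l+1$ polynomial modes of the resulting Lam\'e equation for $l=1,2,3$, and evaluated them at modulus $\kappa=1$. From these cases they inferred that stronger cross-phase modulation gives more modes and a more degenerate spectrum.

The existence of $2l+1$ such modes for every integer $l$ is classical, and so is the list of open gaps for real $l$ \cite{MW,DLMF}. Volkmer \cite{V18} obtained comparison theorems for Floquet and Lam\'e--Wangerin eigenvalues. The degree of degeneracy, however, is measured by exponentially small \emph{differences} of eigenvalues, which such comparisons do not control. These differences are known from closed forms at small integer $l$, from expansions for large $l$ or extreme $\kappa$ \cite{Wang,DS,DLMF}, and from gauge-theory series \cite{BGPT}. The discriminant is known asymptotically as $\kappa\to1$ \cite{KLZ,V23}, and the density of modes as $l\to\infty$ \cite{AB}. To our knowledge, no earlier result orders the splittings at two arbitrary finite couplings or moduli.

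Here we establish such an ordering for all bands, find exactly which pairs of couplings obey it, and count the trapped bands to within one. Several tools are borrowed. We use the comb map of Marchenko and Ostrovskii \cite{MO}, with the Lindel\"of principle in the manner of Kargaev and Korotyaev \cite{KK}. The discriminants along the two periods are played against each other, as in the recent work of Chen and Zhang on spherical metrics \cite{CZ}. Our Lemma~\ref{L3} is an explicit instance of the symplectic character of the monodromy map \cite{Kawai}, and is proved directly. The main new step is the monotonicity of the peak attenuation in each gap (Lemma~\ref{L4}). We first set out the model, then state the results and derive them.

\section{The pump-probe system and the band structure of the probe}

The pump $v$ and the probe $u$ satisfy
\begin{align}
iv_z+v_{tt}-2\zeta|v|^2v&=0,\\
iu_z+k_1u_{tt}-2k_2|v|^2u&=0,
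\end{align}
with $\zeta,k_1>0$ and $k_2\geq0$. For $0<\kappa<1$ the dark-soliton crystal is
\begin{equation}
v=\frac{\kappa Q}{\sqrt\zeta}\,\sn(Qt,\kappa)\,e^{-i(1+\kappa^2)Q^2z}.
\end{equation}
Setting $\tau=Qt$ and $u=\psi(\tau)e^{-ik_1Q^2hz}$ gives
\begin{gather}
\psi_{\tau\tau}+(h-g\kappa^2\sn^2\tau)\psi=0,\label{lame}\\
g=l(l+1)=\frac{2k_2}{k_1\zeta},\qquad l\geq0.\nonumber
\end{gather}
The factor $\kappa$ in the pump amplitude is missing in Ref.~\cite{AD}. Once it is restored, $l$ does not depend on $\kappa$.

Let $K,K'$ be the complete elliptic integrals of moduli $\kappa$ and $\kappa'=\sqrt{1-\kappa^2}$. The variables $x=\tau/K$ and $E=K^2h$ fix the period at $2$:
\begin{equation}
\psi''=(gU-E)\psi,\qquad U=K^2\kappa^2\sn^2(Kx).\label{hill}
\end{equation}
The function $U$ has a second period $2i\sigma$, where $\sigma=K'/K$ decreases from $\infty$ to $0$ as $\kappa$ increases.

Let $c,s$ be the solutions with $c=s'=1$ and $c'=s=0$ at $x=0$. Write $a,a',b,b'$ for the values of $c,c',s,s'$ at $x=1$. As $U$ is even, the monodromy matrix is
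\begin{equation}
\begin{pmatrix}D&2bb'\\2aa'&D\end{pmatrix},\qquad D=ab'+a'b.\label{mono}
\end{equation}
We use three standard facts.

(F1) On band $j=0,1,\dots$ we have $D=\cos\theta$, with the Bloch phase $\theta$ rising from $j\pi$ to $(j+1)\pi$. Gap $n\geq1$ separates bands $n-1$ and $n$, and there $D=(-1)^n\cosh\gamma$ with $\gamma\geq0$. Its closure contains the $n$th Dirichlet eigenvalue of $[-1,1]$, and exactly one zero $E_n$ of $\partial_ED$, which is simple \cite{MW}. We call $\Gamma_n=\gamma(E_n)$ the peak attenuation.

(F2) For every $\kappa$, gap $n$ is closed if and only if $l\in\{0,1,\dots,n-1\}$ \cite{MW,DLMF}.

(F3) The function $\theta(E)$ maps the upper half-plane conformally onto the first quadrant minus the slits $[n\pi,n\pi+i\Gamma_n]$, and $\theta\sim2\sqrt E$ nontangentially at infinity \cite{MO}.

Let $w_j(l,\kappa)$ be the width of band $j$ in the variable $h$, and let $\mathcal V=\partial h/\partial\theta$ be the Bloch velocity. Then
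\begin{equation}
w_j=\int_{j\pi}^{(j+1)\pi}\mathcal V\,d\theta.
\end{equation}
For integer $l$, the modes of Ref.~\cite{AD} are the two edges of each band $j<l$ and the lower edge of band $l$. The edges of band $j<l$ merge as $\kappa\to1$, so $w_j$ is the splitting of a nearly degenerate doublet. Table~\ref{tab} lists the first cases.

\begin{table}
\caption{\label{tab}Doublet splittings from the classical Lam\'e eigenvalues. Here $S_1^2=1-\kappa^2+4\kappa^4$, $S_2^2=4-\kappa^2+\kappa^4$ and $S_3^2=4-7\kappa^2+4\kappa^4$.}
\begin{ruledtabular}
\begin{tabular}{cccc}
$l$&$j$&$w_j$&$w_j$ at $\kappa^2=1/2$\\
\hline
1&0&$\kappa'^2$&$1/2$\\
2&0&$2\sqrt{1-\kappa^2\kappa'^2}-1-\kappa^2$&$\sqrt3-3/2$\\
3&0&$3\kappa'^2+2S_1-2S_2$&$3/2+\sqrt6-\sqrt{15}$\\
2&1&$3\kappa'^2$&$3/2$\\
3&1&$2S_3-1-\kappa^2$&$\sqrt6-3/2$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Pump-induced band narrowing and probe-mode counting}

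\begin{theorem}\label{T1}
Let $0\leq l_1<l_2$. Then $w_j(l_2,\kappa)\leq w_j(l_1,\kappa)$ for all $j\geq0$ and all $0<\kappa<1$ if and only if
\begin{equation}
|\sin\pi l_1|\leq|\sin\pi l_2|.\label{crit}
\end{equation}
Under (\ref{crit}) all these inequalities are strict, and $\mathcal V$ is strictly smaller at $l_2$ for every $\theta\notin\pi\mathbb Z$.
\end{theorem}

Condition (\ref{crit}) covers every step $l\to l+1$, every increase that starts from an integer, and every increase within $[m,m+\frac12]$ for integer $m$.

\begin{theorem}\label{T2}
For every $l>0$, the quantities $K^2w_j$ and $K^2\mathcal V(\theta)$, $\theta\notin\pi\mathbb Z$, are strictly decreasing in $\kappa$. Hence so is $w_j$. For integer $l$, each of the $l$ open gaps widens strictly with $\kappa$.
\end{theorem}

Call a band \emph{trapped} if it lies entirely below the top of the induced barrier, that is, in $h<g\kappa^2$.

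\begin{theorem}\label{T3}
For all $l>0$ and $0<\kappa<1$, the number $\mathcal N$ of trapped bands satisfies
\begin{equation}
\lfloor\nu\rfloor\leq\mathcal N<\nu+\tfrac12,\qquad \nu=\frac{2l+1}{\pi}\arcsin\kappa.
\end{equation}
The constant $\frac12$ cannot be reduced.
\end{theorem}

\subsection{From attenuation to band width}

The following form of the Lindel\"of principle \cite{KK} reduces Theorems \ref{T1} and \ref{T2} to statements about $\Gamma_n$.

\begin{lemma}\label{L1}
If two potentials of period $2$ have $\Gamma_n^{(2)}\geq\Gamma_n^{(1)}$ for all $n$, strictly for some $n$, then $dE^{(2)}/d\theta<dE^{(1)}/d\theta$ for all $\theta\notin\pi\mathbb Z$.
\end{lemma}

\begin{proof}
By (F3), $\Phi=\theta_1^{-1}\circ\theta_2$ maps the upper half-plane into a proper subset of itself, and $\Phi(iy)/(iy)\to1$ as $y\to\infty$. Its Nevanlinna representation gives
\[
\Phi'(E)=1+\int\frac{d\mathfrak m(r)}{(r-E)^2}
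\]
with a nonzero positive measure $\mathfrak m$. Inside a band of the second potential $\Phi$ is real and analytic, so $\mathfrak m$ has no mass there and $\Phi'>1$. But $\Phi'$ is the ratio of $dE^{(1)}/d\theta$ to $dE^{(2)}/d\theta$.
\end{proof}

\subsection{The probe equation in complex time}

Consider the rectangle with corners $0$, $1$, $1+i\sigma$, $i\sigma$. The potential is real on its sides, with $U\leq0$ on the left, $0<U\leq K^2$ on the right, and $U\geq K^2$ on the top. With $\xi=x-i\sigma$,
\begin{equation}
U=\hat U(\xi;\sigma):=\frac{K^2}{\sn^2(K\xi)}=\xi^{-2}+O(1).\label{Uhat}
\end{equation}
Let $\chi=\xi^{l+1}[1+O(\xi^2)]$ be the Frobenius solution that is real for $\xi>0$. On the left side it has a constant phase, so
\begin{equation}
\chi=e^{-i\pi(l+1)/2}(Ac+iBs)\label{chi}
\end{equation}
with $A,B$ real for real $E$. For $E>0$ the solution $Ac+iBs$ is positive, convex and decreasing along the left side, so $A,B>0$.

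We attach a function of $E$ to each of three sides.

\emph{Top side.} Put $\Pi=(\chi\chi')(1+i\sigma)$. Its zeros $\Lambda_1<\Lambda_2<\cdots$ are the Lam\'e--Wangerin eigenvalues of the segment $(i\sigma,2+i\sigma)$ \cite{V18}. They are real and continuous in $l$. Convexity of $\chi$ gives
\begin{equation}
\Pi>0\quad\text{for }E\leq gK^2.\label{Pipos}
\end{equation}

\emph{Left side.} The zeros of $AB$ are $E=-\lambda_k$, where $\lambda_1<\lambda_2<\cdots$ are the Friedrichs eigenvalues of $-\partial_y^2-gU(iy)$ on $(-\sigma,\sigma)$.

\emph{Right side.} Let $\tilde D$ be half the trace of the monodromy of (\ref{hill}) along $x=1+iy$, $0\leq y\leq2\sigma$. For $|\eta|<1$, the zeros of $\tilde D-\eta$ are $E=-\tilde\lambda_k(\eta)$, $k\geq1$, one in each band of $-\partial_y^2-gU(1+iy)$.

The last two potentials have opposite signs. For $g>0$, min-max comparison with $-\partial_y^2$ therefore gives
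\begin{equation}
-gK^2\leq\tilde\lambda_k(\eta)<\Big(\frac{k\pi}{2\sigma}\Big)^2\leq\lambda_k.\label{order}
\end{equation}
As usual for such characteristic functions, $\Pi$, $AB$ and $\tilde D-\eta$ are entire of order at most $1/2$, with simple zeros. By Hadamard's theorem, the logarithmic derivative of each is the sum of $1/(E-\text{zero})$ over its zeros.

In an open gap $E>0$, and the Floquet solutions are $\psi_\pm=c\pm\mu s$, with multipliers $\epsilon e^{\pm\gamma}$ and $\epsilon=(-1)^n$. From (\ref{mono}), $\mu$ is real and nonzero, and
\begin{equation}
2aa'=\epsilon\mu\sinh\gamma,\qquad 2bb'=\epsilon\mu^{-1}\sinh\gamma.\label{mu}
\end{equation}
Define $\beta$, with $0<|\beta|<\pi$, and $M$ by
\begin{equation}
\tan\frac\beta2=\frac{\mu A}{B},\qquad M=\frac{B^2+\mu^2A^2}{2|\mu|}=\frac{AB}{|\sin\beta|}.\label{beta}
\end{equation}

\begin{lemma}\label{L2}
For real $E$ we have $\Pi=A^2aa'+B^2bb'$. In an open gap,
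\begin{gather}
|\Pi|=M\sinh\gamma\neq0,\label{PiM}\\
\tilde D=\cos\pi l\cos\beta-\sin\pi l\,\coth\gamma\,\sin\beta.\label{dual}
\end{gather}
\end{lemma}

\begin{proof}
Write $\chi(1+iy)=\varphi_1+i\varphi_2$ with real solutions $\varphi_{1,2}(y)$, and use a dot for $d/dy$. Since $\chi$ and $\chi'$ are real at $y=\sigma$, we have $\dot\varphi_1=\varphi_2=0$ and $\varphi_1\dot\varphi_2=\Pi$ there. Hence, at $y=0$,
\begin{align*}
\re(\bar\chi\chi')&=\varphi_1\dot\varphi_2-\varphi_2\dot\varphi_1=\Pi,\\
\re(\chi\chi')&=\varphi_1\dot\varphi_2+\varphi_2\dot\varphi_1=\Pi\tilde D.
\end{align*}
The first line is a Wronskian. The second is formula (\ref{mono}) for a potential even about $y=\sigma$. Inserting (\ref{chi}) gives the formula for $\Pi$, and
\[
\Pi\tilde D=(B^2bb'-A^2aa')\cos\pi l-ABD\sin\pi l.
\]
By (\ref{mu}) and (\ref{beta}), $\Pi=\epsilon AB\sinh\gamma/\sin\beta$ and $B^2bb'-A^2aa'=\Pi\cos\beta$. With $D=\epsilon\cosh\gamma$, both claims follow.
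\end{proof}

\subsection{Two identities for the peak attenuation}

\begin{lemma}\label{L3}
If gap $n$ is open, then at $E=E_n$
\begin{equation}
\beta_E\,\partial_\sigma\Gamma_n=2,\qquad \beta_E\,\partial_l\Gamma_n=\pi\,\partial_E\log M,\label{key}
\end{equation}
where $\beta_E=\partial_E\beta$.
\end{lemma}

\begin{proof}
Both sides of each identity are continuous in $l$, so we may assume $\cos\pi l\neq0$.

\emph{Step 1: a periodic function.} Let $V=gU-E$ and $\rho=\psi_+\psi_-/(2\mu)$. A variation of $V$ obeys
\[
(\psi_-\delta\psi_+'-\psi_-'\delta\psi_+)'=\delta V\,\psi_+\psi_-.
\]
Integration over a period gives $\delta\gamma=\int_{-1}^1\rho\,\delta V\,dx$. Since $\partial_E\gamma=0$ at $E_n$,
\begin{equation}
\partial_\sigma\Gamma_n=g\!\int_{-1}^1\!\rho\,\partial_\sigma U\,dx,\quad
\partial_l\Gamma_n=(2l+1)\!\int_{-1}^1\!\rho U\,dx.\label{var}
\end{equation}
Now define
\[
X=\frac{\psi_-\partial_E\psi_+-\psi_+\partial_E\psi_-}{2\mu},\qquad Y=X-i\beta_E\rho.
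\]
Both $X$ and $\rho$ are real on the real axis, $X$ is odd, and $\rho$ is even and periodic. Moreover $X(x+2)=X(x)+2\rho\,\partial_E\gamma$. So at $E_n$ the function $Y$ has period $2$, and it is purely imaginary on the lines $\re x=0$ and $\re x=1$.

Using $\psi_\pm''=V\psi_\pm$ and its $E$-derivative, one finds
\[
-\tfrac12Y'''+2VY'+V'Y=-1.
\]
Integration over a period gives
\begin{equation}
g\int_{-1}^1U'Y\,dx=2.\label{two}
\end{equation}

\emph{Step 2: $Y$ is regular at the pole.} Taking Wronskians with (\ref{chi}) shows that, as $y\uparrow\sigma$,
\begin{equation}
\psi_\pm(iy)\sim\frac{B\pm i\mu A}{2l+1}\,(\sigma-y)^{-l}.\label{asym}
\end{equation}
As $l$ is not a half-integer, there is a second Frobenius solution $\hat\chi=\xi^{-l}[1+O(\xi^2)]$, real for $\xi>0$. Both Frobenius series proceed in powers of $\xi^2$. By (\ref{asym}), $\psi_\pm$ is a multiple of $f_\pm=\hat\chi+p_\pm\chi$ for some constants $p_\pm$, and $e^{-i\beta}\psi_+/\psi_-=f_+/f_-$. Therefore
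\[
\rho=\frac{f_+f_-}{(2l+1)(p_+-p_-)},\qquad Y=\rho\,\partial_E\log\frac{f_+}{f_-}.
\]
Comparing this $\rho$ with (\ref{asym}), we see that $(p_+-p_-)M$ is independent of $E$ throughout the gap. Expansion of $Y$ then gives, for some constant $\alpha$,
\begin{multline}
(2l+1)Y=\hat\chi\,\partial_E\chi-\chi\,\partial_E\hat\chi\\
-(\partial_E\log M)\chi\hat\chi+\alpha\chi^2.\label{Y}
\end{multline}
Apart from $\alpha\chi^2$, the right side is an odd power series in $\xi$ with real coefficients. It is also real along the whole top side.

We show that $\alpha=0$ at $E_n$. Since $Y$ is imaginary on the left side, so is $\alpha\chi^2$, and (\ref{chi}) shows that $\alpha e^{-i\pi l}$ is imaginary. Since $Y$ is imaginary on the right side, $Y'(1+i\sigma)$ is real. By (\ref{Y}) this means $\Pi\im\alpha=0$, so $\alpha$ is real by (\ref{PiM}). Thus $\alpha\cos\pi l=0$, and $\alpha=0$.

It follows that $Y$ is holomorphic in the closed strip $0\leq\im x\leq\sigma$ and real on its upper edge, with
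\begin{equation}
Y=-\frac{\partial_E\log M}{2l+1}\,\xi+O(\xi^3).\label{Yloc}
\end{equation}

\emph{Step 3: shifting the contour.} On the real axis $\im Y=-\beta_E\rho$. Move the integral of $UY$ over a period to the upper edge, passing below the pole. The principal value is real, so (\ref{Uhat}) and (\ref{Yloc}) give
\[
-\beta_E\int_{-1}^1\rho U\,dx=-\frac{\pi\,\partial_E\log M}{2l+1}.
\]
With (\ref{var}) this is the second identity.

Next, (\ref{Uhat}) gives $\partial_\sigma U=\partial_\sigma\hat U-iU'$, where $\hat U$ is differentiated at fixed $\xi$. The function $\partial_\sigma\hat U$ is periodic, has no pole in the strip, and is real on the upper edge. Hence its integral against $Y$ is real. Taking the imaginary part of $\int Y\partial_\sigma U\,dx$ and using (\ref{two}), we get
\[
-\beta_E\int_{-1}^1\rho\,\partial_\sigma U\,dx=-\frac2g.
\]
With (\ref{var}) this is the first identity.
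\end{proof}

\subsection{Monotonicity of the peak attenuation}

\begin{lemma}\label{L4}
Let $n\geq1$.

(a) If gap $n$ is open, $\Gamma_n$ is strictly increasing in $\kappa$.

(b) $\Gamma_n$ is strictly increasing in $l$ on $[n-1,\infty)$.

(c) $R_n=\sinh\Gamma_n/|\sin\pi l|$ extends to a continuous, strictly increasing function of $l$ on $(0,n)$.
\end{lemma}

\begin{proof}
(a) By (F2) the gap is open for all $\sigma$, and by (\ref{key}) the derivative $\partial_\sigma\Gamma_n$ never vanishes. As $\sigma\to\infty$, $U\to0$ uniformly on the real axis, so the positive function $\Gamma_n$ tends to $0$. Hence $\partial_\sigma\Gamma_n<0$. This proves (a), and shows that
\begin{equation}
\beta_E<0\quad\text{at }E_n.\label{sign}
\end{equation}

(b) For $l>n-1$ the gap is open, so $E_n\neq\Lambda_1$ by (\ref{PiM}). Min-max gives $E_n\leq gK^2\kappa^2+(n\pi/2)^2$, while $\Lambda_1>gK^2$ by (\ref{Pipos}). Thus $E_n<\Lambda_1$ for large $l$, and by continuity for all $l>n-1$. Since $\partial_E\gamma=0$ at $E_n$, (\ref{PiM}) yields
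\[
\partial_E\log M=\partial_E\log|\Pi|=\sum_k\frac1{E_n-\Lambda_k}<0.
\]
Now (\ref{key}) and (\ref{sign}) give $\partial_l\Gamma_n>0$.

(c) Let $m<l<m+1$, with an integer $0\leq m\leq n-1$. Let $\eta$ be the value of $\cos\pi l\cos\beta$ at $E_n$. By (\ref{dual}),
\[
\tilde D(E_n)-\eta=-\sin\pi l\,\coth\Gamma_n\sin\beta\neq0.
\]
So $E_n+\tilde\lambda_1(\eta)$ has a constant sign on $(m,m+1)$. At $l=m$ the gap is closed, so $aa'=bb'=0$ at $E_n$. Then $\Pi(E_n)=0$ by Lemma~\ref{L2}, and $E_n>gK^2$ by (\ref{Pipos}). Letting $l\downarrow m$ and using (\ref{order}), we conclude that
\begin{equation}
E_n+\tilde\lambda_1(\eta)>0\quad\text{on }(m,m+1).\label{above}
\end{equation}
Differentiating (\ref{dual}) and (\ref{beta}) in $E$ at $E_n$ gives
\begin{align*}
\frac{\partial_E\tilde D}{\tilde D-\eta}&=\beta_E(\cot\pi l\tanh\Gamma_n+\cot\beta),\\
\partial_E\log M&=\partial_E\log(AB)-\beta_E\cot\beta.
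\end{align*}
Eliminating $\cot\beta$ and using (\ref{key}), we obtain
\begin{multline}
\frac{\beta_E}{\pi}\big(\partial_l\Gamma_n-\pi\cot\pi l\tanh\Gamma_n\big)\\
=\sum_{k\geq1}\Big[\frac1{E_n+\lambda_k}-\frac1{E_n+\tilde\lambda_k(\eta)}\Big].
\end{multline}
Every term is negative by (\ref{order}) and (\ref{above}). By (\ref{sign}), the bracket on the left is therefore positive. It equals $\tanh\Gamma_n\,\partial_l\log R_n$, so $R_n$ increases strictly on $(m,m+1)$.

It remains to cross the integers in $(0,n)$. Because $E_n$ is a simple zero of $\partial_ED$, even when the gap is closed, $\sinh^2\Gamma_n=D(E_n)^2-1$ is analytic in $l$. It is nonnegative and vanishes at these integers, so it vanishes there to at least second order. Hence $R_n^2$ extends continuously.
\end{proof}

\subsection{Narrowing with the coupling and the modulus}

\begin{proof}[Proof of Theorem \ref{T1}]
Assume (\ref{crit}) and fix $n$. We claim that $\Gamma_n(l_2)\geq\Gamma_n(l_1)$. For $l_1\geq n-1$ this is Lemma~\ref{L4}(b), and the inequality is strict. That case includes $n=1$.

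Now let $l_1<n-1$. If $l_1$ is an integer, then $\Gamma_n(l_1)=0$ and the claim is trivial. If not, and $l_2<n$, the claim follows from Lemma~\ref{L4}(c) and (\ref{crit}). If $l_2\geq n$, choose $l'\in(n-1,n)$ with $l'-l_1$ an integer. Then (c) and (b) give $\Gamma_n(l_1)<\Gamma_n(l')<\Gamma_n(l_2)$. The claim is proved, and Lemma~\ref{L1} gives the strict inequalities.

For the converse we let $\kappa\to1$, a limit studied in Refs.~\cite{KLZ,V23}. With $h=g\kappa^2+p^2$, Eq.~(\ref{lame}) becomes
\[
\psi_{\tau\tau}+(p^2+g\kappa^2\cn^2\tau)\psi=0.
\]
The well $\kappa^2\cn^2\tau$, cut off at $|\tau|=K$, tends pointwise to $\operatorname{sech}^2\tau$, and its integral tends to $2$. It therefore converges in $L^1$. With the free evolution factored out, the transfer matrix converges too. Uniformly for $p$ in compact subsets of $(0,\infty)$,
\begin{equation}
D=\frac{\cos(2Kp+\arg T_l)}{|T_l|}+o(1).\label{limit}
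\end{equation}
Here $T_l(p)$ is the transmission amplitude of the well $-g\operatorname{sech}^2\tau$, for which \cite{LL}
\begin{equation}
|T_l|^2=\frac{\sinh^2\pi p}{\sinh^2\pi p+\sin^2\pi l}.\label{trans}
\end{equation}
The same $L^1$ bound, in the equation for the Pr\"ufer angle, gives $\theta=2Kp+O(1)$.

Fix $p_0>0$ and take $j=\lfloor2Kp_0/\pi\rfloor$, which does not depend on $l$. On band $j$ we have $p=p_0+O(1/K)$, and $D$ runs monotonically between $1$ and $-1$. By (\ref{limit}), the length of this band in the variable $2Kp$ tends to $2\arcsin|T_l(p_0)|$. Hence
\[
Kw_j\to2p_0\arcsin|T_l(p_0)|.
\]
If (\ref{crit}) fails, then $|T_{l_2}|>|T_{l_1}|$ by (\ref{trans}). So $w_j(l_2,\kappa)>w_j(l_1,\kappa)$ for $\kappa$ close to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For $l>0$ the first gap is open. By (F2) and Lemma~\ref{L4}(a), each $\Gamma_n$ either vanishes identically or increases strictly with $\kappa$. Lemma~\ref{L1} applies, and $dE/d\theta=K^2\mathcal V$. Since $K$ increases with $\kappa$, $w_j$ decreases as well.

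For integer $l$, the reflection $h\to g-h$ carries the $2l+1$ band edges at modulus $\kappa$ onto those at modulus $\kappa'$ \cite{DS}. Gap $n$ thus has width $w_{l-n}(l,\kappa')$, which increases strictly with $\kappa$.
\end{proof}

\subsection{Number of trapped bands}

\begin{proof}[Proof of Theorem \ref{T3}]
We first show that the upper edge of a trapped band is a Dirichlet eigenvalue of $[-1,1]$. At that edge $\Pi>0$ by (\ref{Pipos}). By Lemma~\ref{L2} the gap above it is then open, with $\Pi>0$ throughout, and (\ref{mu}) gives $aa'>0$ and $bb'>0$ in the gap. The ratios $a'/a$ and $b'/b$ decrease with $E$, so neither vanishes at the lower end of the gap. As $aa'bb'=0$ there, we have $ab=0$, as required.

With (F1), this shows that $\mathcal N$ is the number of Dirichlet eigenvalues below the barrier top. Equivalently, it is the negative index of
\[
\int_{-K}^K(\psi_\tau^2-g\kappa^2\cn^2\tau\,\psi^2)\,d\tau
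\]
on smooth functions of compact support.

Put $\sin\phi=\kappa\sn\tau$, $\phi_0=\arcsin\kappa$ and $\alpha_\pm=\phi_0\pm\phi$. Then $r=d\phi/d\tau=\kappa\cn\tau$ satisfies $r^2=\sin\alpha_+\sin\alpha_-$. With $f=r^{1/2}\psi$ and $C_\pm=\cot\alpha_\pm$, the form becomes
\begin{gather*}
\int_{-\phi_0}^{\phi_0}\big\{f_\phi^2-[(l+\tfrac12)^2+W]f^2\big\}\,d\phi,\\
4W=1+\tfrac14(3C_+^2+2C_+C_-+3C_-^2).
\end{gather*}
Let $\omega=\pi/(2\phi_0)$, so that $\nu=(l+\frac12)/\omega$. We claim that
\begin{equation}
1\leq4W\leq\omega^2\sec^2\omega\phi.\label{W}
\end{equation}
The left inequality is clear. For the right one, let $F(\alpha)=\sum_{k\geq0}(\alpha+k\pi)^{-2}$. This function decreases, and $F(\alpha)+F(\pi-\alpha)=\csc^2\alpha$, so $F(\pi/2)=\frac12$. Since $2\phi_0<\pi$, partial fractions give
\[
\omega^2\sec^2\omega\phi=\sum_{\pm}\sum_{k\geq0}(\alpha_\pm+2k\phi_0)^{-2}\geq F(\alpha_+)+F(\alpha_-).
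\]
If both $\alpha_\pm\leq\pi/2$, then $F(\alpha_\pm)\geq\csc^2\alpha_\pm-\frac12$. The sum is then at least $1+C_+^2+C_-^2\geq4W$.

Otherwise, by symmetry, $\pi/2<\alpha_+<\pi-\alpha_-$. Then $-C_-<C_+<0$, so $2C_+C_-+3C_+^2\leq C_-^2$. Consequently
\[
4W\leq\csc^2\alpha_-=F(\alpha_-)+F(\pi-\alpha_-)\leq F(\alpha_-)+F(\alpha_+).
\]
This proves (\ref{W}).

The Dirichlet eigenvalues of $-\partial_\phi^2$ are $\omega^2k^2$, $k\geq1$, so the left side of (\ref{W}) gives $\mathcal N\geq\lfloor\nu\rfloor$. The Friedrichs extension of $-\partial_\phi^2-\frac14\omega^2\sec^2\omega\phi$ is Legendre's operator, with eigenfunctions $\sqrt{\cos\omega\phi}\,P_{k-1}(\sin\omega\phi)$ and eigenvalues $\omega^2(k-\frac12)^2$. So the right side of (\ref{W}) gives $\mathcal N<\nu+\frac12$.

Finally, the well $-g\operatorname{sech}^2\tau$ has $\lceil l\rceil$ bound states \cite{LL}. Hence $\mathcal N\geq\lceil l\rceil$ for $\kappa$ near $1$, while $\nu\to l+\frac12$. Taking $l$ just above an integer shows that $\frac12$ is optimal.
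\end{proof}

\section{Conclusion}

We have replaced the trend observed in Ref.~\cite{AD} for three couplings by exact statements for all couplings and moduli. Along the integer sequence considered there, every doublet becomes strictly more degenerate at each step, for every $\kappa<1$. Raising the modulus tightens every doublet and widens every open gap. Since these modes are the levels of the rigid rotor $L_x^2+\kappa^2L_y^2$, the same results order its asymmetry splittings. The number of trapped bands equals its Bohr--Sommerfeld value to within one, so only a fraction close to $(2/\pi)\arcsin\kappa$ of the $2l+1$ modes lies below the barrier.

For real couplings the trend has a precise limit. All bands narrow at all moduli exactly when $|\sin\pi l|$ does not decrease, and by (\ref{trans}) this is the condition that a single dark soliton of the crystal does not become more transparent. The bands that we showed to widen in the opposite case lie above the barrier. We have not determined whether the trapped bands keep narrowing continuously as $l$ crosses the intervals $(m+\frac12,m+1)$.

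\end{document}
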